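\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\cn}[1]{[\![#1]\!]}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\pt}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\dH}{\dot{\mathcal H}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sj}{\mathsf j}
\newcommand{\bP}{\bar P}
\newcommand{\bQ}{\bar Q}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}
\title[Large data for massive MKG]{Large data global well-posedness for the massive Maxwell-Klein-Gordon equation on $\R^{1+4}$}
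\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the massive Maxwell-Klein-Gordon equation in the Coulomb gauge on $\R^{1+4}$ is globally well-posed for all data of finite energy. This was known for small data (Gavrus) and for zero mass (Oh-Tataru, Krieger-L\"uhrmann). We also obtain modified scattering in two large data regimes: for an arbitrary Maxwell field with a small scalar field, and for arbitrary data with a sufficiently small mass.

The proof rests on a stability theorem for large solutions, in which differences of the Maxwell field are measured in an $\ell^1$ Besov norm. It allows us to treat the mass as a perturbation on time intervals whose length depends only on the energy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work on $\R^{1+4}$ with the metric $\mathrm{diag}(1,-1,-1,-1,-1)$, so that $\Box=\pt_t^2-\Delta$. For a complex field $\phi$ and a real $1$-form $A=(A_0,A_x)$ put $D_\alpha=\pt_\alpha+iA_\alpha$ and $J_\alpha=\im(\phi\overline{D_\alpha\phi})$. In the Coulomb gauge $\dv A_x=0$, the \emph{Maxwell-Klein-Gordon} (MKG) system with mass $m\ge0$ is
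\begin{equation}\label{MKG}
\begin{gathered}
D^\alpha D_\alpha\phi+m^2\phi=0,\qquad \Box A_x=\cP J_x,\\
-\Delta A_0=J_0,\qquad -\Delta\pt_tA_0=\dv J_x,
\end{gathered}
\end{equation}
where $\cP$ is the Leray projection. The conserved energy is
\[
E=\frac12\int|\nabla_{t,x}A_x|^2+|\nabla A_0|^2+\sum_\alpha|D_\alpha\phi|^2+m^2|\phi|^2\,dx.
\]
The scaling $u_\lambda(t,x)=\lambda u(\lambda t,\lambda x)$ preserves the energy and changes the mass from $m$ to $\lambda m$.

Write $u[t]=(u,\pt_tu)(t)$, $\cH=H^1\times L^2$ and $\dH=\dot H^1\times L^2$. The state $z(t)=(A_x[t],\phi[t])$ lies in the energy space $\cE=\dH\times\cH$, where $A_x[t]$ is always taken divergence free. The state determines $A_0(t)\in\dot H^1$.

A \emph{solution} is a distributional solution of \eqref{MKG} with $z\in C_t\cE$ such that, on compact intervals, $A_x$ and $\phi$ belong to the spaces $S^1$ and $\bar S^1$ of \cite{G} (see Section~\ref{s:pre}). It is \emph{regular} if $z\in C_tH^s$ for all $s$.

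\begin{theorem}[Large data global well-posedness]\label{t:main}
Let $m>0$.
\begin{enumerate}
\item For every $z_0\in\cE$ there is a unique global solution of \eqref{MKG} with $z(0)=z_0$. Its energy is conserved, and it is regular if $z_0\in H^\infty$.
\item For every $T>0$ the map $z_0\mapsto z$ is continuous from $\cE$ to $C([-T,T];\cE)$.
\item Normalize $m=1$. On every interval $I$ of unit length,
\[
\n{\phi}_{\bar S^1[I]}+\n{A_x}_{S^1[I]}\le C(E).
\]
\end{enumerate}
\end{theorem}

Let $A^{free}$ be the solution of $\Box A^{free}_x=0$ with data $A_x[0]$, with $A_0^{free}=0$. As in \cite{G}, a solution exhibits \emph{modified scattering} if there are solutions $A^\pm$ of $\Box A^\pm=0$, and solutions $\phi^\pm$ of the first equation in \eqref{MKG} with connection $A^{free}$, such that
\[
\n{(A_x-A^\pm)[t]}_{\dH}+\n{(\phi-\phi^\pm)[t]}_{\cH}\to0\qquad(t\to\pm\infty).
\]

\begin{theorem}[Modified scattering]\label{t:scat}
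The solution of Theorem~\ref{t:main} exhibits modified scattering in each of the following cases.
\begin{enumerate}
\item[(a)] $m=1$, $\n{A_x[0]}_{\dH}\le R$ and $\n{\phi[0]}_{\cH}\le\eta(R)$. Here $R$ is arbitrary and $\eta(R)>0$.
\item[(b)] $z_0\in\cE$ is arbitrary and $0<m\le m_0(z_0)$, for some $m_0(z_0)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove scattering for all data at a fixed mass, and we do not treat the supercritical dimensions $d\ge5$. The first question appears to need more than the massless theory. Formally, the nonrelativistic limit of \eqref{MKG} is a mass-critical Hartree system with two species of opposite charge; compare the role of the Schr\"odinger limit in \cite{KSV}. For a single species, large data scattering was obtained only recently \cite{MMRZ}.
\end{remark}

\subsection{Previous work}
In three space dimensions, finite energy well-posedness is due to Klainerman and Machedon \cite{KM}. The long time behavior of localized massive solutions is studied in \cite{KWY,FWY}, which includes large Maxwell fields.

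For $m=0$ and small critical data, global regularity was proved by Rodnianski and Tao \cite{RT} for $d\ge6$, and by Krieger, Sterbenz and Tataru \cite{KST} for $d=4$. The latter work uses the trilinear cancellation of Machedon and Sterbenz \cite{MS}. Large data in $d=4$ were then treated by Oh and Tataru \cite{OT1,OT2,OT3} and by Krieger and L\"uhrmann \cite{KL}.

For $m>0$ and $d\ge4$, Gavrus \cite{G} proved global well-posedness and modified scattering for small critical data, and left large data well-posedness in $d=4$ as an open problem. Theorem~\ref{t:main} answers this question. Theorem~\ref{t:scat}(a) contains the case $d=4$ of the scattering result in \cite{G}.

\subsection{Main ideas}
\subsubsection*{The mass as a perturbation}
Following Tao, Visan and Zhang \cite{TVZ}, we regard a subcritical term as a short time perturbation of a critical equation with known spacetime bounds. Here those bounds come from \cite{KL}. The difficulty is that the MKG flow is not uniformly continuous in the energy norm, because the low frequencies of a free Maxwell wave are not summable. However, the mass does not force the Maxwell equation, and the nonlinear part of $A_x$ is summable over frequencies. Stability in an $\ell^1$ norm is therefore enough. For small massless solutions with the same Maxwell data, such an estimate appears in \cite{KST}.

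\subsubsection*{Divisibility}
The norms of \cite{G} do not become small on short intervals. We show that each multilinear estimate gains a power of a Strichartz norm that does. The splitting into a part with a small constant and a divisible part is due to Oh and Tataru \cite{OT2} for $m=0$. We carry it out starting from the dyadic estimates of \cite{G}. We also extend the linear estimate of \cite{G} to large potentials; massless versions appear in \cite{KL,OT2}.

\subsubsection*{Rough data}
The flow is symplectic, so by duality the Lipschitz bound gives a bound one derivative lower. The approximation argument of Bona and Smith \cite{BS} then gives continuity in $\cE$.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We use the notation of \cite{G} with $d=4$, and refer to the numbering of its arXiv version. Potentials are decomposed as $a_{k'}=P_{k'}a$, $k'\in\mathbb Z$. Scalar fields are decomposed as $\phi_k=\bP_k\phi$, $k\ge0$, where $\bP_0$ covers $|\xi|\ls1$. The multipliers $Q_j$ and $\bQ_j$ localize to distance $2^j$ from the cone and from the hyperboloid, respectively.

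In a bilinear interaction, $k_{\min}$ is the smallest of the three frequency indices, and $\gamma$ is the largest minus the smallest. The two largest indices differ by $O(1)$. The prefix $\ell^1$ denotes summation over $P_{k'}$. The constant $\theta>0$ may decrease from line to line.

A \emph{free wave} is a real divergence free solution $B$ of $\Box B=0$ with finite energy and $B_0=0$. We write $\n B_{\dH}=\n{\nabla_{t,x}B(t)}_{L^2}$ and
\[
\Box_1=\Box+1,\qquad \Box_1^B=\Box_1-2iB\cdot\nabla+|B|^2.
\]

\subsection{Function spaces}
Let $X=\bar S^1$, $S^1$, $\bar N=\bar N^0$ and $N=N^0$ be the spaces of \cite[\S3]{G}, and put $\cN=\bar N\cap L^2H^{-1/2}$. They are translation invariant $\ell^2$ sums of dyadic spaces. Norms on an interval $I$ are defined by restriction.

The dyadic space of $\bar N$ is $L^1L^2+\bar X_1^{-1/2}$, where the second norm is $\sum_j2^{-j/2}\n{\bQ_jG}_{L^2_{t,x}}$. Also
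\[
\n\phi_X^2\simeq\sum_k\n{(\jb\nabla,\pt_t)\phi_k}_{\bar S_k}^2+\n{\Box_1\phi}_{L^2H^{-1/2}}^2.
\]
The norm $\n f_{\bar S_k}$ has three kinds of components:
\begin{enumerate}
\item[(i)] Strichartz norms;
\item[(ii)] $\sup_j2^{j/2}\n{\bQ_jf}_{L^2_{t,x}}$;
\item[(iii)] square sums, over frequency sectors and boxes, of norms of $\bQ^\pm_{<j}f$ built from mixed Lebesgue norms, some of them in tilted frames.
\end{enumerate}
The spaces $N$ and $S^1$ are the analogues for the cone. With $U_k=(\phi_k,2^{-k}\pt_t\phi_k)$ we have
\begin{multline}\label{Xprop}
2^k\n{U_k}_{L^\infty L^2}+2^{\frac k6}\n{U_k}_{L^2L^6}+2^{\frac k4}\n{U_k}_{L^2L^{4,2}}\\
+2^{k+\frac j2}\n{\bQ_{\ge j}U_k}_{L^2_{t,x}}\ls\n{\phi_k}_X.
\end{multline}

Our divisible norm is
\[
\n\phi_{V[I]}^2=\int_I\sum_{k\ge0}\Big(2^{k/3}\n{U_k(t)}_{L^6}^2+\n{U_k(t)}_{L^{4,2}}^2\Big)dt\ls\n\phi_{X[I]}^2.
\]
We also use
\[
\cB=\dot B^{1/6}_{6,2}\subset L^8,\qquad W=L^\infty\dot H^1\cap L^2\cB,\qquad \n\phi_{\dot V}=\n{\nabla_{t,x}\phi}_{L^2\dot B^{-5/6}_{6,2}}.
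\]
Then $X,S^1\subset W$, and both $V$ and $L^2\dot H^{3/2}$ embed in $L^2\cB$. Bernstein's inequality gives $\n{U_k}_{L^2L^\infty}\ls2^{k/2}\n{\phi_k}_V$ and
\begin{equation}\label{VV}
\n\phi_{V[I]}\ls\n\phi_{\dot V[I]}+|I|^{1/2}\sup_{t\in I}\n{\phi[t]}_{\cH}.
\end{equation}

\subsection{Product and elliptic estimates}
H\"older's and Bernstein's inequalities give
\begin{equation}\label{P1}
\n{P_{k'}(f_{k_1}g_{k_2})}_{\dot H^{-1/2}}\ls2^{-\gamma/6}\,2^{k_1/6}\n{f_{k_1}}_{L^6}\n{g_{k_2}}_{L^2}.
\end{equation}
By duality and summation,
\begin{equation}\label{P2}
\n{fg}_{\dot B^0_{2,1}}\ls\n f_{\cB}\n g_{\dot H^{1/2}}.
\end{equation}
In the same way,
\[
\n{vw}_{L^2\dot H^{1/2}}\ls\n v_W\n w_W,\qquad \sum_{k'}\n{P_{k'}(vw)}_{L^\infty L^2}^2\ls\n v_X^2\n w_W^2.
\]
Combining these bounds with \eqref{P2} and \eqref{P1}, respectively, we get
\begin{equation}\label{P3}
\n{uvw}_{\ell^1(L^1L^2\cap L^2\dot H^{-1/2})}\ls\n u_V\n v_X\n w_W.
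\end{equation}
The embeddings $\dot H^{1/2}\subset L^{8/3}$ and $L^{8/5}\subset\dot H^{-1/2}$ give
\begin{equation}\label{P4}
\begin{gathered}
\n{a\,\nabla_{t,x}\psi}_{L^2H^{-1/2}}\ls\n a_{L^2L^8}\n\psi_X,\qquad \n{a\psi}_{\cN}\ls\n a_{L^2\dot H^{1/2}}\n\psi_X,\\
\n{ab\psi}_{\cN}\ls\n a_{L^2L^8}\n b_W\n\psi_X.
\end{gathered}
\end{equation}
All these estimates hold on any time interval.

The potential $A_0$ solves the coercive equation $(-\Delta+|\phi|^2)A_0=\im(\phi\,\overline{\pt_t\phi})$. Hence $\phi[t]\mapsto A_0(t)$ is Lipschitz from bounded subsets of $\cH$ to $\dot H^1$. By the diamagnetic and Sobolev inequalities, $E$ controls $\n z_{\cE}$ when $m=1$. When $m=0$, the quantities $E$ and $\n{\phi(0)}_{L^2}$ control it on bounded time intervals.

\subsection{The massless equation}
\begin{theorem}[{\cite[Theorem 1.2 and the bound stated after it]{KL}}]\label{t:KL}
There is a nondecreasing function $K$ with the following property. For $m=0$, every Schwartz datum of energy $E$ has a global regular solution, and $\n\phi_{\dot V[\R]}\le K(E)$.
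\end{theorem}
The bound in \cite{KL} is for the stronger norm $S^1$ of \cite{KST}.

\subsection{Multilinear estimates from \cite{G}}
Put
\begin{gather*}
\pi[a]\psi=\sum_k\sum_{k'<k-C}a^\alpha_{k'}\pt_\alpha\psi_k,\\
\pi^*[a]\psi=\sum_k\sum_{k'<k-C}\sum_{j<k'+C}\bQ_{<j}\big(Q_ja^\alpha_{k'}\,\pt_\alpha\bQ_{<j}\psi_k\big),
\end{gather*}
with the thresholds of \cite[\S6]{G}, where $\pi^*$ is written $\cH^*\pi$.

\begin{lemma}\label{l:G}
Let $a_x$ be divergence free.
\begin{enumerate}
\item[(a)] We have $\n\psi_X\ls\n{\psi[0]}_{\cH}+\n{\Box_1\psi}_{\cN}$ and $\n{a_x}_{S^1}\ls\n{a_x[0]}_{\dH}+\n{\Box a_x}_{N\cap L^2\dot H^{-1/2}}$. The second bound also holds with $\ell^1$ in front of each norm.
\item[(b)] We have
\begin{align}
\n{P_{k'}\cP(v_{k_2}\nabla u_{k_1})}_N&\ls2^{-\gamma/2}\n{u_{k_1}}_X\n{v_{k_2}}_X,\label{G1}\\
\n{\bP_{k_0}(a_{x,k'}\cdot\nabla\psi_k)}_{\bar N}&\ls2^{-\gamma/2}\n{a_{x,k'}}_{S^1}\n{\psi_k}_X\qquad(k'\ge k-C).\label{G2}
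\end{align}
If $a_x$ is a free wave, then \eqref{G2} holds for $k'<k-C$ without the factor $2^{-\gamma/2}$. Each of these three bounds gains $2^{-M/4}$ if the output and both inputs are localized to modulations $<k_{\min}-M$.
\item[(c)] As operators from $X$ to $\bar N$,
\begin{align}
\n{a^\alpha\pt_\alpha-\pi[a]}&\ls\n{a_x}_{S^1}+\n{a_0}_{L^2\dot H^{3/2}},\label{G3}\\
\n{\pi[a]-\pi^*[a]}&\ls\n{a_x}_{\ell^1S^1}+\n{a_0}_{\ell^1L^2\dot H^{3/2}}^{1/2}\n{\nabla_{t,x}a_0}_{\ell^1L^2\dot H^{1/2}}^{1/2},\label{G4}\\
\n{\pi[a]}&\ls\n{a_x}_{\ell^1S^1}+\n{\Box a_x}_{\ell^1L^1L^2}+\n{a_0}_{\ell^1L^1L^\infty}.\label{G5}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}[References]
For (a) see \cite[Proposition 4.5 and \S5]{G}. For (b) and \eqref{G3} see \cite[\S\S9.3--9.5]{G}. The modulation gain is the result of inserting the bounds of \cite[\S9.2]{G} into \cite[Proposition 8.13]{G}: a term whose largest modulation is $2^j$ carries the factor $2^{(j-k_{\min})/4}$. For \eqref{G5} see \cite[Proposition 6.3, Lemma 9.1 and \S3.5]{G}.

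The bound \eqref{G4} is stated in \cite[\S9.5]{G} with a stronger norm of $a_0$. The proof given there uses only $\n{a_{0,k'}}_{L^2_{t,x}}$, with one exception. The exceptional term has $j=k+O(1)$ and is bounded there by $2^{k'+k/2}\n{Q_ja_{0,k'}}_{L^2_{t,x}}\n{\psi_k}_X$. For it we use $\n{Q_ja_{0,k'}}_{L^2_{t,x}}^2\ls2^{-j}\n{a_{0,k'}}_{L^2_{t,x}}\n{\pt_ta_{0,k'}}_{L^2_{t,x}}$.
\end{proof}

Given a real current $J$ and a time $t_0$, define the potential $a[J]$ by
\[
\Box a_x=\cP J_x,\qquad a_x[t_0]=0,\qquad -\Delta a_0=J_0.
\]
We apply this to the symmetric bilinear current
\[
\sj_\alpha(u,v)=\tfrac12\im\big(u\,\overline{\pt_\alpha v}+v\,\overline{\pt_\alpha u}\big).
\]
Our signs are those of \cite{KL}. They matter in the estimates of \cite{G} only through the identity of \cite{MS}, which here reads, away from the cone,
\[
a_\alpha[J]=\Box^{-1}J_\alpha-\Box^{-1}\Delta^{-1}\pt_\alpha\dv J_x-\delta_{\alpha0}\Box^{-1}\Delta^{-1}\pt_t\pt^\beta J_\beta.
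\]

Call $(k',k_1,k_2)$ \emph{high-high} if $k'<\min(k_1,k_2)-C$. The value of this large constant is immaterial. For $k'<k-C$ and $j=k'+2l<k'+C$ set
\begin{equation}\label{T}
T=\bQ_{<j}\Big(P_{k'}Q_j\,a^\alpha[\sj(u_{k_1},v_{k_2})]\;\pt_\alpha\bQ_{<j}\psi_k\Big),
\end{equation}
where the term $\alpha=0$ is omitted unless the triple is high-high. Let $k_*=\min(k,k_1,k_2)$. Let $\Gamma=k_*-k'$ in the high-high case, and $\Gamma=\gamma(k',k_1,k_2)$ otherwise. Abbreviate
\begin{equation}\label{abd}
\alpha_k=\n{u_k}_X,\qquad d_k=\n{u_k}_V,\qquad \beta_k=\n{v_k}_X.
\end{equation}

\begin{lemma}\label{l:tri}
One can write $T=T'+\tilde T$, where
\begin{equation}\label{T1}
\n{T'}_{\bar N}\ls2^{l/2-\Gamma/2}\alpha_{k_1}\beta_{k_2}\n{\psi_k}_X.
\end{equation}
The term $\tilde T$ occurs only for high-high triples with $l\ge-k_*-C$. For fixed $l,k,k_1,k_2$, and uniformly in $\kappa$,
\begin{equation}\label{T2}
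\Big\|\sum_{k'\le\kappa}\tilde T\Big\|_{L^1L^2}\ls2^{-\frac{l+k_*}2}\min\big\{2^{-\frac{k_1}4}\alpha_{k_1},\,2^{Ck_1}(\alpha_{k_1}d_{k_1})^{\frac12}\big\}\beta_{k_2}\n{\psi_k}_X.
\end{equation}
\end{lemma}

\begin{proof}[References]
The term $\tilde T$ collects the terms called $\tilde{\mathcal Q}$ in \cite[\S10.2]{G}. The remaining terms are of two kinds. Those estimated through the $Z$ norms carry the factor $2^{l/2}$ by \cite[\S9.6]{G} and the factor $2^{-\gamma/2}$ by \cite[\S9.10]{G}. The others are the remaining parts of $\mathcal Q^1$, together with $\mathcal Q^2$ and $\mathcal Q^3$. Their dyadic bounds in \cite[\S\S10.2, 10.6, 10.7]{G} each carry at least the factor $2^{l/2}2^{(k'-k_*)/2}$. This gives \eqref{T1}.

The sum in \eqref{T2} is estimated in \cite[\S10.4]{G} by means of \cite[Proposition 4.2]{G}, which is uniform in $\kappa$. The bound obtained there is $2^{-l/2-2k_*}$ times a product of norms of $u_{k_1}$, $v_{k_2}$ and $\nabla_{t,x}\psi_k$. One of $u_{k_1},v_{k_2}$ is differentiated, and that factor and $\psi_k$ are square summed over angular pieces. The three norms are
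\[
(L^2L^{4,2},\,L^2L^{4,2},\,L^\infty L^2)\ \text{ if }k_*=k_1+O(1),\qquad (L^4L^{\frac83},\,L^4L^{\frac83},\,L^2L^4)\ \text{ if }k_*=k.
\]
Inserting the $X$ bounds gives the factors $2^{-l/2-3k_1/2}$ and $2^{-l/2-5k/4-k_1/4}$, respectively. This is the first alternative in \eqref{T2}. For the second, discard the angular and modulation projections on $u_{k_1}$ at a cost $2^{Ck_1}$. Then use the $L^2L^{4,2}$ part of $V$ and the inequality $\n f_{L^4L^{8/3}}^2\le\n f_{L^\infty L^2}\n f_{L^2L^4}$.
\end{proof}

\subsection{The parametrix}
\begin{theorem}[\cite{G}]\label{t:par}
Let $B$ be a free wave with $\sup_{k'}\n{B_{k'}}_{\dH}\le\epsilon$, where $\epsilon$ is below an absolute constant. The problem
\[
(\Box_1+2i\pi[B])\psi=G,\qquad\psi[0]=(f,g)
\]
has a unique solution in $X$ on any interval containing $0$, and $\n\psi_X\ls\n{(f,g)}_{\cH}+\n G_{\cN}$.

If $G=0$, there are functions $\psi^a_k$ of frequency $2^k$ such that
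\begin{gather}
\Big\|\psi-\sum_k\psi_k^a\Big\|_X\ls\epsilon^{1/2}\n{(f,g)}_{\cH},\qquad\n{\psi^a_k}_X\ls\n{(f_k,g_k)}_{\cH},\notag\\
\n{\psi_k^a(t)}_{L^\infty}\ls2^{4k}\jb{2^kt}^{-3/2}\n{(f_k,2^{-k}g_k)}_{L^1}.\label{disp}
\end{gather}
\end{theorem}

\begin{proof}[References]
These are Theorems 5.1 and 5.2 of \cite{G}. They are stated there for $\n B_{\dH}\le\epsilon$, but the proof uses only the dyadic bounds. Indeed, $B$ enters it in four places.
\begin{enumerate}
\item[(i)] The bounds for the phase and for the angular pieces of $B$ (Proposition 11.5 and Lemma 11.7). They are derived from the bounds for the individual pieces $B_{k'}$, with no square summation in $k'$.
\item[(ii)] The bound $\n{P_{<k}B}_{L^2L^\infty}\ls\epsilon2^{k/2}$, which is a geometric sum.
\item[(iii)] The error terms with $k'=k+O(1)$ in the proof of Theorem 5.1.
\item[(iv)] The term $F_4$ in \S13.3, where the sum over $k'<k$ carries the factor $2^{k'-k}$.
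\end{enumerate}
Everything else in \S\S12--13 depends on $B$ only through (i).

The functions $\psi^a_k$ are those of Theorem 5.2. The bound \eqref{disp} is the kernel bound of Proposition 12.2, averaged over translations as in the proof of Proposition 12.8.

For uniqueness, let $\psi\in X[I]$ be any solution. Only a bounded, frequency truncated part of $B$ acts on $\bP_{\le n}\psi$, and for such a potential uniqueness follows from the energy inequality. So the estimate applies to $\bP_{\le n}\psi$. The commutator $[\bP_{\le n},\pi[B]]\psi$ tends to $0$ in $\cN[I]$, by \cite[Lemma 8.14]{G} and Lemma~\ref{l:G}(b). Hence the estimate applies to $\psi$.
\end{proof}

\section{Statements of the main estimates}\label{s:est}

The three results below are proved in Sections~\ref{s:loc}--\ref{s:tri}.

\begin{lemma}\label{l:glue}
Let $I_1,I_2$ be adjacent intervals, and let $u[t]$ be continuous at their common endpoint. Then $\n u_{X[I_1\cup I_2]}\ls\n u_{X[I_1]}+\n u_{X[I_2]}$. The same holds for $S^1$.
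\end{lemma}

\begin{proposition}[Large free potentials]\label{p:lin}
Let $B$ be a free wave.
\begin{enumerate}
\item[(a)] Suppose that $B$ has frequency $|\xi|\simeq2^{k'}$ and $\n B_{\dH}\le1$. Let $b^*$ be the Hardy-Littlewood maximal function of $b(t)=2^{-k'/2}\n{B(t)}_{L^\infty}$. Then $\n{b^*}_{L^2(\R)}\ls1$, and for every interval $I$
\[
\n{B\cdot\nabla\psi}_{\cN[I]}\ls\n{b^*}_{L^2(I)}^\theta\n\psi_{X[I]}.
\]
In particular $\n{B\cdot\nabla}_{X\to\cN}\ls\n B_{\ell^1\dH}$ for every free wave.
\item[(b)] Suppose that $\n B_{\dH}\le R$. Then the Cauchy problem for $\Box_1^B$ is uniquely solvable in $X[I]$, and for all $I$ and $t_0\in I$
\[
\n\psi_{X[I]}\le C(R)\big(\n{\psi[t_0]}_{\cH}+\n{\Box_1^B\psi}_{\cN[I]}\big).
\]
\item[(c)] Fix $(f,g)\in\cH$. Let $\psi^\lambda$ solve $\Box_1^{B_\lambda}\psi^\lambda=0$ with $\psi^\lambda[0]=(\lambda f(\lambda x),\lambda^2g(\lambda x))$. Then
\[
\lim_{T\to\infty}\limsup_{\lambda\to\infty}\n{\psi^\lambda}_{V[T/\lambda,\infty)}=0.
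\]
\end{enumerate}
\end{proposition}

For a current $J$ on $I=[t_0,t_1]$, with $a=a[J]$, set
\[
\cn J=\n J_{L^2\dot H^{-1/2}[I]}+\n{a_x}_{\ell^1S^1[I]}+\n{\pi[a]}_{X[I]\to\bar N[I]}.
\]
By \eqref{G3} and \eqref{P4},
\begin{equation}\label{cn1}
\n a_{L^2\cB}+\n{a^\alpha\pt_\alpha}_{X\to\cN}\ls\cn J.
\end{equation}
By Lemma~\ref{l:G}(a), \eqref{G5} and Bernstein's inequality,
\begin{equation}\label{cn2}
\cn J\ls\n J_{\ell^1(L^1L^2\cap L^2\dot H^{-1/2})}.
\end{equation}

\begin{proposition}[Divisible trilinear estimate]\label{p:tri}
Uniformly in $I$,
\[
\cn{\sj(u,v)}\ls\n u_{V[I]}^\theta\,\n u_{X[I]}^{1-\theta}\,\n v_{X[I]}.
\]
\end{proposition}

\section{Proof of the main theorems}

By scaling we may take $m\in\{0,1\}$. By time reversal we may argue forward in time.

\subsection{The nonlinearity}
Let $(A,\phi)$ be a solution on $I=[t_0,t_1]$, and let $B$ be the free wave with data $A_x[t_0]$. Then $J=\sj(\phi,\phi)-|\phi|^2A$ and $A-B=a:=a[J]$. The scalar equation becomes
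\begin{equation}\label{eqM}
\begin{gathered}
\Box_1^B\phi=\cM+(1-m^2)\phi,\\
\cM=-2ia^\alpha\pt_\alpha\phi-i(\pt_tA_0)\phi+a^\alpha(A+B)_\alpha\phi.
\end{gathered}
\end{equation}
Primes refer to a second solution, whose mass may be different.

\begin{lemma}\label{l:nl}
Suppose that $\n\phi_X$, $\n{\phi'}_X$, $\n B_{\dH}$ and $\n{B'}_{\dH}$ are at most $F$. Suppose also that $\n\phi_V,\n{\phi'}_V\le\delta$, where $\delta$ is small depending on $F$. All norms are taken on $I$. Put $\varrho=\n{\phi-\phi'}_X+\n{B-B'}_{\dH}$. Then
\begin{align}
\cn J+\n\cM_{\cN}&\ls_F\delta^\theta,\label{nl1}\\
\cn{J-J'}+\n{\cM-\cM'}_{\cN}&\ls_F\delta^\theta\varrho.\label{nl2}
\end{align}
Moreover, for any $\psi$ with $\n\psi_X\le F$,
\begin{equation}\label{nl3}
\n\cM_{\cN}\ls_F\n\psi_V^\theta+\delta^\theta\n{\phi-\psi}_X.
\end{equation}
\end{lemma}

\begin{proof}
The norm $\n A_W$ is finite, because $A_x\in S^1$ and $J_0\in L^2L^{8/5}$. The elliptic bound for $A_0$ gives $\n A_W\ls_F1+\cn J$. Proposition~\ref{p:tri}, \eqref{cn2} and \eqref{P3} give $\cn J\ls_F\delta^\theta(1+\n A_W)$. Hence $\n A_W\ls_F1$ and $\cn J\ls_F\delta^\theta$.

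The last equation in \eqref{MKG} gives $\n{\pt_tA_0}_{L^2\dot H^{1/2}}\ls\cn J$. So \eqref{cn1} and \eqref{P4} show that $\n\cM_{\cN}\ls_F\cn J$. This proves \eqref{nl1}.

For the difference write
\[
J-J'=\sj(\phi+\phi',\phi-\phi')-\operatorname{Re}\big((\phi+\phi')\overline{(\phi-\phi')}\big)A-|\phi'|^2(A-A').
\]
Each term contains a factor that is $O(\delta)$ in $V$. Therefore $\cn{J-J'}\ls_F\delta^\theta(\varrho+\n{A-A'}_W)$. We also have $\n{A-A'}_W\ls_F\varrho+\cn{J-J'}$. Thus $\cn{J-J'}\ls_F\delta^\theta\varrho$ and $\n{A-A'}_W\ls_F\varrho$. Taking differences in \eqref{eqM} gives $\n{\cM-\cM'}_{\cN}\ls_F\cn{J-J'}+\cn{J'}\varrho$, which proves \eqref{nl2}.

For \eqref{nl3}, write one of the two factors $\phi$ in each term of $J$ as $\psi+(\phi-\psi)$. In the first resulting term use the $V$ norm of $\psi$. In the second use the $V$ norm of the other factor $\phi$.
\end{proof}

\subsection{A priori bounds and stability}
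\begin{proposition}\label{p:apr}
For each $R$ there are $F(R)$ and $\delta_0(R)>0$ with the following property. Let $(A,\phi)$ be a solution on a compact interval $I$, with $\sup_I\n z_{\cE}\le R$ and $\n\phi_{V[I]}\le\delta_0$. If $m=0$, assume also that $|I|\le\delta_0$. Then $\n\phi_{X[I]}+\n{A_x}_{S^1[I]}\le F(R)$.
\end{proposition}

\begin{proof}
Choose $n$ with $\n{\phi-\bP_{\le n}\phi}_{X[I]}\le1$. The norm of $\Box_1\bP_{\le n}\phi$ in $\cN[I']$ tends to $0$ uniformly as $|I'|\to0$. So there is $h>0$, depending on the solution, such that $\n\phi_{X[I']}\le C(R+1)$ whenever $I'\subset I$ and $|I'|\le h$.

Suppose that $\n\phi_{X[t_0,t]}\le F'$, and that $\delta_0$ is small depending on $F'$ and $R$. Then \eqref{eqM}, \eqref{nl1} and Proposition~\ref{p:lin}(b) give $\n\phi_{X[t_0,t]}\le F_0$, where $F_0=C(R)(R+1)$ does not depend on $F'$. By Lemma~\ref{l:glue}, $\n\phi_{X[t_0,t+h]}\le C'(F_0+R+1)$. Take $F'$ to be this last number and advance in steps of length $h$. The bound for $A_x$ then follows from \eqref{nl1}.
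\end{proof}

We measure differences of states in the norm
\[
\n z_{\cE_1}=\n{P_{\le0}A_x[t]}_{\dH}+\sum_{k'>0}\n{P_{k'}A_x[t]}_{\dH}+\n{\phi[t]}_{\cH}.
\]

\begin{proposition}[Stability]\label{p:stab}
Consider two solutions with masses $m,m'\in\{0,1\}$ on $I=[t_0,t_1]$, where $|I|\le1$. Suppose that their states are bounded by $R$ in $\cE$, and that $\n\phi_{V[I]},\n{\phi'}_{V[I]}\le K$. Then
\[
\n{\phi-\phi'}_{X[I]}+\sup_I\n{z-z'}_{\cE_1}\le C(R,K)\big(\n{(z-z')(t_0)}_{\cE_1}+|m-m'|\,|I|^{1/2}\big).
\]
\end{proposition}

\begin{proof}
Split $I$ into $C(R,K)$ intervals on which the length and both $V$ norms are at most $\delta$, where $\delta=\delta(R)$ is small. By Lemma~\ref{l:glue} and iteration, it suffices to treat one such interval. On it, Proposition~\ref{p:apr} and Lemma~\ref{l:nl} apply, and
\[
\Box_1^B(\phi-\phi')=\cM-\cM'+(1-m^2)(\phi-\phi')+(m'^2-m^2)\phi'-(\Box_1^B-\Box_1^{B'})\phi'.
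\]
Let $\nu=\n{(z-z')(t_0)}_{\cE_1}$. The last term is $O_R(\nu)$ in $\cN$. This follows from \eqref{P4}, from Proposition~\ref{p:lin}(a) for the frequencies $k'>0$ of $B-B'$, and from $\n{P_{\le0}(B-B')}_{L^1L^\infty[I]}\ls\nu$. Next, $\n f_{\cN[I]}\ls|I|^{1/2}\n f_{L^\infty L^2}$. Proposition~\ref{p:lin}(b) and \eqref{nl2} now give
\[
\n{\phi-\phi'}_X\ls_R\nu+|m-m'|\,|I|^{1/2}+\delta^\theta\n{\phi-\phi'}_X,
\]
and we absorb the last term. Finally, $A_x-A_x'=(B-B')+a_x[J-J']$. The free flow preserves the Maxwell part of the $\cE_1$ norm, and the second term is controlled in $\ell^1S^1$ by \eqref{nl2}.
\end{proof}

In particular, solutions are unique.

\subsection{Proof of Theorem \ref{t:main}}
\step{Step 1: Regular solutions}
In the variables $e=\pt_tA_x$ and $g=D_t\phi$, the system is
\begin{equation}\label{Ham}
\begin{aligned}
\pt_tA_x&=e,&\pt_te&=\Delta A_x+\cP\im(\phi\overline{D_x\phi}),\\
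\pt_t\phi&=g-iA_0\phi,\quad&\pt_tg&=\textstyle\sum_jD_jD_j\phi-m^2\phi-iA_0g,
\end{aligned}
\end{equation}
with $A_0=(-\Delta)^{-1}\im(\phi\bar g)$. The passage from $\pt_t\phi$ to $g$ preserves $H^\infty$. On bounded subsets of $\cE$ it is bi-Lipschitz, for both $\cE$ and $\cE_1$. In the rest of this subsection $z$ denotes $(A_x,e,\phi,g)$, and $\n z_s$ is its norm in $(H^s\times H^{s-1})^2$.

For integers $s\ge3$, the nonlinearity in \eqref{Ham} is a bounded polynomial map on this space. So the problem is locally well-posed, with smooth dependence on the data. By Lemma~\ref{l:G}(a), regular solutions are solutions in our sense.

Sobolev embedding gives $\n{A_0}_{L^\infty}\ls\n z_2^2$ and $\n{\nabla A_0}_{H^{s-1}}\ls\n z_2\n z_s$. By the Gagliardo-Nirenberg inequalities, the nonlinearity therefore has norm at most
\begin{equation}\label{tame}
C(\n z_2)\big(1+\n{(A_x,\phi)}_{L^\infty}^2\big)\n z_s.
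\end{equation}

\step{Step 2: Continuation}
Let $(A,\phi)$ be regular on $[0,T)$, with $T<\infty$ and $\n\phi_{V[0,T)}<\infty$. Apply Proposition~\ref{p:stab}, on unit intervals, to this solution and its translate by $h\in\R^4$. Divide by $|h|$ and let $h\to0$. We find that $\nabla z$ is bounded in $\cE_1$ and that $\nabla\phi\in V[0,T)$. Hence $\n z_2$ and $\n{A_x}_{L^\infty}$ are bounded, and $\phi\in L^2L^\infty[0,T)$. By \eqref{tame} and Gronwall's inequality, the solution extends past $T$.

\step{Step 3: The case $m=0$}
Approximate a regular datum by Schwartz data in every norm $\n\cdot_s$. By Step 1, Theorem~\ref{t:KL} and Fatou's lemma, $\n\phi_{\dot V}\le K(E+1)$ on the whole lifespan. By \eqref{VV} and Step 2, the solution is global.

\step{Step 4: The case $m=1$}
Let $(A,\phi)$ be a regular solution of energy at most $E$, and let $t_0$ lie in its lifespan. Let $(A',\phi')$ be the massless solution with the same state at $t_0$. On $[t_0,t_0+1]$ both states are bounded by some $R=R(E)$ for as long as they exist. By Step 3, $\n{\phi'}_V\le K_1=K_1(E)$ on this interval.

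Suppose that $t-t_0\le\tau\le1$ and $\n\phi_{V[t_0,t]}\le K_1+1$. Proposition~\ref{p:stab} then gives
\[
\n\phi_{V[t_0,t]}\le K_1+C(R,K_1+1)\,\tau^{1/2}.
\]
Choose $\tau=\tau(E)$ so that the right side is at most $K_1+\frac12$. By continuity in $t$ and Step 2, the solution exists on $[t_0,t_0+\tau]$ and obeys this bound there. The energy is conserved, so we can repeat the argument indefinitely. Together with Proposition~\ref{p:apr} and Lemma~\ref{l:glue}, this proves (1) and (3) for regular data.

\step{Step 5: A weak Lipschitz bound}
Let $\Phi_t$ be the flow on regular data, for $m=0$ or $m=1$. Fix $T$ and a ball in $\cE$. Below, $|t|\le T$ and constants depend on $T$ and on the ball. By Steps 3 and 4 and Proposition~\ref{p:stab},
\begin{equation}\label{Lip}
\n{\Phi_tz-\Phi_tz'}_{\cE_1}\ls\n{z-z'}_{\cE_1}.
\end{equation}
Hence $d\Phi_t(z)$ and its inverse are bounded for the norm $\cE_1$, and $\n{\nabla\Phi_tz}_{\cE_1}\ls\n{\nabla z}_{\cE_1}$.

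The system \eqref{Ham} is the Hamiltonian flow of $E$ for the symplectic form
\[
\Omega(z,z')=\int A_x\cdot e'-e\cdot A_x'+\operatorname{Re}(\phi\bar g'-g\bar\phi')\,dx.
\]
So $d\Phi_t$ preserves $\Omega$. Let $w$ have frequency $2^n$ with $n\ge1$, and let $w'$ have frequency $\jb\xi\simeq2^k$. For such functions the norms $\cE$ and $\cE_1$ are comparable. Therefore
\[
|\Omega(d\Phi_tw,w')|=|\Omega(w,(d\Phi_t)^{-1}w')|\ls2^{-n}\n w_{\cE}\n{w'}_{\cE}.
\]
Taking the supremum over $w'$ gives
\begin{equation}\label{weak}
\n{\bP_k\,d\Phi_t(z)w}_{\cE}\ls2^{k-n}\n w_{\cE}.
\end{equation}

\step{Step 6: Finite energy data}
For regular $z$ put $z^n=\bP_{\le n}z$ and $c_n=\sum_k2^{-|n-k|/2}\n{\bP_kz}_{\cE}$. For $k\le n$, integrate \eqref{weak} along the segment from $z^n$ to $z^{n+1}$. For $k>n$, use $\n{\nabla\Phi_tz^n}_{\cE}\ls2^nc_n$ and the same bound for $z^{n+1}$. We obtain
\[
\n{\bP_k(\Phi_tz^{n+1}-\Phi_tz^n)}_{\cE}\ls2^{-|k-n|}c_n.
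\]
Since $z^n\to z$ in $\cE_1$, summation gives $\n{\Phi_tz-\Phi_tz^n}_{\cE}^2\ls\sum_{k\ge n}c_k^2$. This tends to $0$ uniformly on precompact sets of data. Also, by \eqref{Lip},
\[
\n{\Phi_tz^n-\Phi_tz'^n}_{\cE}\ls(1+n)^{1/2}\n{z-z'}_{\cE}.
\]
Thus $\Phi$ maps Cauchy sequences in $\cE$ to Cauchy sequences in $C([-T,T];\cE)$. It therefore extends continuously to all of $\cE$.

The limits solve \eqref{MKG} in the sense of distributions and conserve the energy. Along the approximating sequence, each dyadic piece of $\Box_1\phi$ and $\Box A_x$ converges in $C_tL^2$. By Lemma~\ref{l:G}(a), each dyadic piece of $\phi$ converges in $X[I]$, and each piece of $A_x$ converges in $S^1[I]$. By Fatou's lemma for series, the $X$ and $S^1$ bounds pass to the limit, up to a constant factor. For $m=0$, so does the global $\dot V$ bound. This proves Theorem~\ref{t:main}. It also gives global massless solutions with $\phi\in\dot V[\R]$ for all data in $\cE$.\qed

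\subsection{Proof of Theorem \ref{t:scat}}
\begin{lemma}\label{l:sc1}
If $m=1$ and $\n\phi_{V[0,\infty)}<\infty$, then modified scattering holds as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $B^t$ be the free wave with data $A_x[t]$ at time $t$. By Proposition~\ref{p:apr} and \eqref{nl1}, for large $t$ and all $t'>t$ we have $\n\phi_{X[t,t']}\le F$ and
\[
\n{B^{t'}-B^t}_{\ell^1\dH}+\n{\Box_1^{B^t}\phi}_{\cN[t,t']}\ls\n\phi_{V[t,\infty)}^\theta.
\]
Subdividing $[0,t]$ shows in the same way that $B^t-B^0\in\ell^1\dH$. Hence there is a free wave $A^+$ with $B^t-A^+\to0$ in $\ell^1\dH$ and $A^+-B^0\in\ell^1\dH$. This is the claim for $A_x$.

Note that $B^0=A^{free}$, and that
\[
\Box_1^{B^0}\phi=\Box_1^{B^t}\phi+2i(B^t-A^+)\cdot\nabla\phi+2i(A^+-B^0)\cdot\nabla\phi+(|B^0|^2-|B^t|^2)\phi.
\]
Each term tends to $0$ in $\cN[t,t']$ as $t\to\infty$, uniformly in $t'$. For the second and third terms, use Proposition~\ref{p:lin}(a) and dominated convergence in $k'$. For the last term, use \eqref{P4}. Let $S(t,s)$ be the propagator of $\Box_1^{B^0}$. It is uniformly bounded by Proposition~\ref{p:lin}(b), which also shows that $S(0,t)\phi[t]$ is Cauchy in $\cH$. Its limit is $\phi^+[0]$.
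\end{proof}

\begin{lemma}\label{l:sc2}
For each $R$ there is $\eta_0(R)>0$ with the following property. Let $m=1$ and $\sup_t\n{z(t)}_{\cE}\le R$. Suppose that $B'$ is a free wave, that $\Box_1^{B'}\psi=0$, and that for some $t_0$
\[
\n{(A_x-B')[t_0]}_{\ell^1\dH}+\n{(\phi-\psi)[t_0]}_{\cH}+\n\psi_{V[t_0,\infty)}\le\eta_0.
\]
Then $\n\phi_{V[t_0,\infty)}<\infty$.
\end{lemma}

\begin{proof}
We have $\n\psi_X\le C(R)$. Fix a small $\delta=\delta(R)$, and suppose that $\n\phi_{V[t_0,t]}\le\delta$. With $B$ as in \eqref{eqM},
\[
\Box_1^B(\phi-\psi)=\cM+(\Box_1^{B'}-\Box_1^B)\psi.
\]
By Propositions~\ref{p:lin} and~\ref{p:apr}, and by \eqref{P4} and \eqref{nl3},
\[
\n{\phi-\psi}_{X[t_0,t]}\ls_R\eta_0^\theta+\delta^\theta\n{\phi-\psi}_{X[t_0,t]}.
\]
Hence $\n\phi_{V[t_0,t]}\le C(R)\eta_0^\theta\le\delta/2$ if $\eta_0$ is small. The claim follows by continuity in $t$.
\end{proof}

To prove Theorem~\ref{t:scat}(a), apply both lemmas with $t_0=0$, $B'=A^{free}$ and $\psi[0]=\phi[0]$. Proposition~\ref{p:lin}(b) gives $\n\psi_V\le C(R)\eta$, which is small enough if $\eta$ is.

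To prove (b), let $\lambda=1/m\ge1$. Rescale the solution to obtain a solution $(A,\phi)$ of mass one. Let $(A',\phi')$ be the massless solution with the unscaled data $z_0$. Then $(A'_\lambda,\phi'_\lambda)$ and $(A,\phi)$ have the same data. Their states are bounded in $\cE$, for $0\le t\le1$ and for all $t$ respectively, by a constant $R$ independent of $\lambda$. Let $\eta_0=\eta_0(R)$.

Choose $T$ so that $\n{\phi'}_{\dot V[T,\infty)}\le\delta$, where $\delta$ is small depending on $R$ and $\eta_0$. Let $B'$ be the free wave with data $A'_x[T]$ at time $T$. Let $\psi^\lambda$ solve $\Box_1^{B'_\lambda}\psi^\lambda=0$ with data $\phi'_\lambda[T/\lambda]$ at time $T/\lambda$. By Proposition~\ref{p:lin}(c), there is $T'>T$ such that
\[
\n{\psi^\lambda}_{V[T'/\lambda,\infty)}\le\eta_0/4\quad\text{for large }\lambda.
\]
On $I=[T/\lambda,T'/\lambda]$, \eqref{VV} gives $\n{\phi'_\lambda}_{V[I]}\ls\delta$ for large $\lambda$. By Propositions~\ref{p:apr} and~\ref{p:lin}(b), together with \eqref{eqM} and \eqref{nl1},
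\[
\n{\psi^\lambda-\phi'_\lambda}_{X[I]}\ls_R\delta^\theta+|I|^{1/2}.
\]
So $\n{\psi^\lambda}_{V[I]}\le\eta_0/4$ as well.

As in Step 4 above, Proposition~\ref{p:stab} shows that the states of $(A,\phi)$ and $(A'_\lambda,\phi'_\lambda)$ at time $T/\lambda$ differ by $O((T/\lambda)^{1/2})$ in $\cE_1$. Both currents are bounded in $L^\infty L^{4/3}$. By Bernstein's inequality, the frequencies $k'\le0$ of $A_x-A'_{x,\lambda}$ are therefore $O(T/\lambda)$ in $\ell^1\dH$ at that time. For large $\lambda$, Lemma~\ref{l:sc2} applies with $t_0=T/\lambda$, and Lemma~\ref{l:sc1} finishes the proof.\qed

\section{Localization in time}\label{s:loc}

\begin{proof}[Proof of Lemma \ref{l:glue}]
Extend $u$ from each of the two intervals, and join the extensions at the common endpoint $s$. Their Cauchy data agree at $s$, so $\pt_t$ and $\Box_1$ produce no delta functions. It thus suffices to show that multiplication by $\chi=1_{t>s}$ is bounded on $\bar S_k$. The massless version of this fact is in \cite{OT2}.

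The claim is clear for the components (i). For (ii), note that $\bQ_j$ is a convolution in time whose kernel has $L^2_x$ operator norm $O(2^j\jb{2^jt}^{-2})$. Hence $\n{[\bQ_j,\chi]f}_{L^2_{t,x}}\ls2^{-j/2}\n f_{L^\infty L^2}$.

For (iii), the norms applied to $\bQ^\pm_{<j}f$ do not increase under multiplication by $\chi$. So only the commutator needs attention. For a rescaled Schwartz function $\rho_j=2^j\rho(2^j\cdot)$ we have
\begin{gather*}
[\bQ^\pm_{<j},\chi]f=e^{\pm it\jb\nabla}w(t),\\
w(t)=\int\rho_j(t-t')\big(\chi(t')-\chi(t)\big)e^{\mp it'\jb\nabla}f(t')\,dt'.
\end{gather*}
The $L^2$-valued function $w$ vanishes at infinity. It has a jump of size $O(\n f_{L^\infty L^2})$ at $s$, and elsewhere $\n{w'(t)}_{L^2}\ls2^j\jb{2^j(t-s)}^{-2}\n f_{L^\infty L^2}$. So the commutator equals $\int1_{t>t'}e^{\pm it\jb\nabla}\,dw(t')$, where $dw$ has total variation $O(\n f_{L^\infty L^2})$. Solutions of the free half Klein-Gordon equation are bounded in the norms (iii), by the proof of \cite[Proposition 4.4]{G}. Minkowski's inequality completes the proof. For $S^1$, replace $\jb\nabla$ by $|\nabla|$.
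\end{proof}

\begin{lemma}\label{l:ext}
Let $\n u_{X[I]}\le1$ and $\n u_{V[I]}\le\delta\le1$. Then $u^{hi}=\sum_{2^k|I|\ge\delta}u_k$ has an extension to $\R$ whose $X$ norm is $O(1)$ and whose $V$ norm is $O(\delta^{1/2})$.
\end{lemma}

\begin{proof}
Beyond the right endpoint $t_1$, extend $u_k$ by
\[
w_k(t)=\chi\big(2^k(t-t_1)\big)\big(u_k(t_1)+(t-t_1)\pt_tu_k(t_1)\big),
\]
where $\chi$ is a bump function equal to $1$ near $0$. Do the same on the left. By Lemma~\ref{l:G}(a), $\n{w_k}_X\ls\n{u_k[t_1]}_{\cH}$. Lemma~\ref{l:glue} then gives the $X$ bound.

Write $|U|_k=2^{k/6}\n U_{L^6}+\n U_{L^{4,2}}$ and $U_k=(u_k,2^{-k}\pt_tu_k)$. Then $\n{w_k}_V\ls2^{-k/2}|U_k(t_1)|_k$. From $\pt_t^2u_k=\Box_1u_k-\jb\nabla^2u_k$ and Bernstein's inequality we get
\begin{equation}\label{dt2}
\big\||\pt_tU_k|_k\big\|_{L^2(I)}\ls2^k\n{u_k}_{X[I]}.
\end{equation}
Apply the fundamental theorem of calculus on $[t_1-h,t_1]\subset I$, with $h=\delta2^{-k}$. This gives
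\[
|U_k(t_1)|_k\ls h^{-1/2}\n{u_k}_{V[I]}+h^{1/2}2^k\n{u_k}_{X[I]}.
\]
Hence $\n{w_k}_V\ls\delta^{-1/2}\n{u_k}_{V[I]}+\delta^{1/2}\n{u_k}_{X[I]}$. Now square and sum over $k$.
\end{proof}

\section{Proof of the linear estimates}\label{s:lin}

This section proves Proposition~\ref{p:lin}.

\step{Part (a)}
The bound for $b^*$ follows from the Strichartz and maximal inequalities. Interpolating between $L^6$ and $L^\infty$ gives $\n B_{L^2L^8[I]}\ls\n b_{L^2(I)}^{1/4}$. By \eqref{P4}, this handles the norm $L^2H^{-1/2}$.

For the norm $\bar N$, extend $\psi$ to $\R$, fix a large $M$, and consider the terms $\bP_{k_0}(B\cdot\nabla\psi_k)$. By \eqref{G2}, those with $k'\ge k-C$ and $\gamma>M$ contribute $O(2^{-M/4})\n\psi_X$ in total. For the others, set $j=k_{\min}-M$, so that $j\ge k'-2M$. With $G=\bP_{k_0}(B\cdot\nabla\bQ_{<j}\psi_k)$ we have, on $I$,
\[
\bP_{k_0}(B\cdot\nabla\psi_k)=\bQ_{<j}G+\bP_{k_0}(B\cdot\nabla\bQ_{\ge j}\psi_k)+\bQ_{\ge j}(1_IG)-\bQ_{<j}(1_{I^c}G).
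\]
Since $B$ has zero modulation, the first term gains $2^{-M/4}$ by Lemma~\ref{l:G}(b).

Next, $\n{G(t)}_{L^2}\ls2^{k'/2}b(t)\n{\psi_k}_X$. The second term in $L^1L^2[I]$ and the third in $\bar X_1^{-1/2}$ are therefore both at most $C2^{(k'-j)/2}\n b_{L^2(I)}\n{\psi_k}_X$. For the fourth term, the rapid decay of the kernel of $\bQ_{<j}$ gives, for $t\in I$,
\[
\n{\bQ_{<j}(1_{I^c}G)(t)}_{L^2}\ls\jb{2^j\operatorname{dist}(t,I^c)}^{-2}\,2^{k'/2}b^*(t)\n{\psi_k}_X.
\]
By the Cauchy-Schwarz inequality, its $L^1L^2[I]$ norm is at most $C2^{(k'-j)/2}\n{b^*}_{L^2(I)}\n{\psi_k}_X$.

Summing over $k$ and $k_0$ gives the operator bound $C(2^{-M/4}+2^{CM}\n{b^*}_{L^2(I)})$. Now optimize in $M$.

\step{Part (b)}
Let $\epsilon$ be a small absolute constant. The set $\mathcal K=\{k':\n{B_{k'}}_{\dH}>\epsilon\}$ has $O(R^2\epsilon^{-2})$ elements. The free wave $B^s=\sum_{k'\notin\mathcal K}B_{k'}$ has dyadic norms $O(\epsilon)$, so Theorem~\ref{t:par} applies to it. We have
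\begin{equation}\label{rem}
\Box_1^B-(\Box_1+2i\pi[B^s])=2i\big((B^s)^\alpha\pt_\alpha-\pi[B^s]\big)-2i\sum_{k'\in\mathcal K}B_{k'}\cdot\nabla+|B|^2.
\end{equation}
By the off-diagonal decay in \eqref{G2} and \eqref{P1}, and Schur's test, the first operator on the right has norm $O(\epsilon)$ from $X$ to $\cN$. By part (a) and \eqref{P4}, we can split $\R$ into $C(R)$ intervals on each of which the other two have norm at most $\epsilon$. On each such interval, Theorem~\ref{t:par} and a Neumann series give existence, uniqueness and the estimate. Iterate and use Lemma~\ref{l:glue}.

\step{Part (c)}
By part (b), $\psi^\lambda$ is bounded in $X$ uniformly for $\lambda\ge1$. Given a small $\epsilon>0$, write $B=B^1+B^2$, where $B^1$ is a finite sum of dyadic pieces and $\n{B^2}_{\dH}\le\epsilon$. The norms $\n{b^*}_{L^2}$ and $\n B_{L^2L^8}$ are scale invariant. So, arguing as for \eqref{rem}, we find $T_1$ such that
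\[
\Box_1^{B_\lambda}-(\Box_1+2i\pi[B^2_\lambda])
\]
has norm $O(\epsilon)$ from $X$ to $\cN$ on $[T_1/\lambda,\infty)$, for all $\lambda\ge1$.

Undoing the scaling turns $\psi^\lambda$ into the solution of $\Box_1^B\varphi=(1-\lambda^{-2})\varphi$ with $\varphi[0]=(f,g)$. By part (b), applied on short subintervals of $[0,T_1]$, $\varphi[T_1]$ converges in $\cH$ as $\lambda\to\infty$. Approximate the limit within $\epsilon$ by a pair $(f_1,g_1)$ whose Fourier transform lies in $C_c^\infty(\R^4\setminus\{0\})$.

Apply Theorem~\ref{t:par} at time $T_1/\lambda$, with potential $B^2_\lambda$ and the rescaled data $(f_1,g_1)$. For large $\lambda$ we get
\[
\Big\|\psi^\lambda-\sum_k\psi_k^a\Big\|_{X[T_1/\lambda,\infty)}\ls\epsilon^{1/2},
\]
with a constant independent of $\epsilon$. The sum runs over boundedly many $k$, with $2^k\simeq\lambda$. From here on, constants may depend on $(f_1,g_1)$.

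Interpolating \eqref{disp} with the $L^2$ bound gives
\[
2^{k/6}\n{\psi^a_k(t)}_{L^6}\ls\lambda^{1/2}\jb{\lambda t-T_1}^{-1}.
\]
The $L^2$ norm of the right side over $[T/\lambda,\infty)$ is $O((T-T_1)^{-1/2})$. For the time derivative we use \eqref{dt2} and the inequality $\n{w'}_{L^2}^2\ls\n w_{L^2}\n{w''}_{L^2}$ on a half line. This gives $O((T-T_1)^{-1/4})$. By \eqref{Xprop}, the $L^2L^{4,2}$ part of the $V$ norm is $O(\lambda^{-1/4})$. Let $\lambda\to\infty$, then $T\to\infty$, and finally $\epsilon\to0$.\qed

\section{Proof of the trilinear estimate}\label{s:tri}

This section proves Proposition~\ref{p:tri}. Normalize $\n u_{X[I]}=\n v_{X[I]}=1$ and let $\delta=\n u_{V[I]}$. We may assume $\delta\le1$, after multiplying $u$ by a small constant. Write $\sj=\sj(u,v)$ and $a=a[\sj]$, and use the notation \eqref{abd}. We will repeatedly reach a bound of the form $2^{-cM}+2^{CM}\delta^c$, for arbitrary large $M$. Optimizing in $M$ turns it into $O(\delta^\theta)$.

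\subsection{The $L^2$ bound}
By \eqref{P1}, with the undifferentiated factor in $L^6$,
\begin{equation}\label{j1}
\n{P_{k'}\sj(u_{k_1},v_{k_2})}_{L^2\dot H^{-1/2}}\ls2^{-\gamma/6}\alpha_{k_1}\beta_{k_2}.
\end{equation}
If instead we always place $u_{k_1}$ or its derivative in $L^6$, we get the bound $2^{C\gamma}d_{k_1}\beta_{k_2}$. Use the first bound for $\gamma>M$ and the second for $\gamma\le M$. This gives
\begin{equation}\label{j2}
\sum_{k',k_1,k_2}\n{P_{k'}\sj(u_{k_1},v_{k_2})}_{L^2\dot H^{-1/2}}\ls\delta^\theta.
\end{equation}
These bounds hold on $I$, and also on $\R$ when the norms of $u$ and $v$ are taken on $\R$.

We will also use the identity $\cP\sj_x=\cP\im(v\,\overline{\nabla u})$. It holds because the two terms of $\sj_x$ differ by a gradient.

\subsection{Low frequencies}
Consider a piece $u_k$ with $2^k|I|<\delta$, and put $\mu=(2^k|I|)^{1/2}$. On $I$, \eqref{P2} gives
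\[
\n{v\,\overline{\nabla_{t,x}u_k}}_{\ell^1L^1L^2}+\n{u_k\,\overline{\pt_t\bP_{\le k+5}v}}_{\ell^1L^1L^2}\ls\mu,
\]
because the differentiated factors are $O(\mu)$ in $L^2\dot H^{1/2}[I]$. For $k_2>k+5$,
\[
\n{\Delta^{-1}(u_k\overline{\pt_tv_{k_2}})}_{L^1L^\infty}\ls2^{-2k_2}\n{u_k}_{L^2L^\infty}\n{\pt_tv_{k_2}}_{L^2L^\infty}\ls2^{(k-k_2)/2}\mu.
\]
Summing over $k$, we see that the potential generated by $u-u^{hi}$ satisfies
\[
\n{\Box a_x}_{\ell^1L^1L^2[I]}+\n{a_0}_{\ell^1L^1L^\infty[I]}\ls\delta^{1/2}.
\]
By \eqref{j2}, Lemma~\ref{l:G}(a) and \eqref{G5}, we conclude that $\cn{\sj(u-u^{hi},v)}\ls\delta^\theta$.

It remains to treat $u^{hi}$. Extend it by Lemma~\ref{l:ext}, extend $v$ with comparable norm, and rename $\delta^{1/2}$ as $\delta$. From now on all functions are defined on $\R$, and
\[
\n\alpha_{\ell^2}+\n\beta_{\ell^2}\ls1,\qquad\n d_{\ell^2}\ls\delta.
\]
The restriction of $a$ to $I$ does not depend on these extensions.

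\subsection{The Maxwell field}
Let $G=P_{k'}\cP(v_{k_2}\overline{\nabla u_{k_1}})$. By \eqref{G1}, the triples with $\gamma>M$ contribute $O(2^{-M/4})$ to the norm in $\ell^1N$. For $\gamma\le M$, put $j=k_{\min}-M$. By Lemma~\ref{l:G}(b), the part of $G$ in which all three modulations are below $j$ also contributes $O(2^{-M/4})$ in total.

In the three remaining parts, every frequency and modulation cutoff has a kernel of mass $O(2^{CM})$. For high output modulation we use $X_1^{-1/2}$, and for high input modulation we use $L^1L^2$. By \eqref{Xprop},
\begin{align*}
2^{-j/2}\n{v_{k_2}}_{L^\infty L^2}\n{\nabla u_{k_1}}_{L^2L^\infty}&\ls2^{CM}d_{k_1}\beta_{k_2},\\
\n{\bQ_{\ge j}v_{k_2}}_{L^2_{t,x}}\n{\nabla u_{k_1}}_{L^2L^\infty}&\ls2^{CM}d_{k_1}\beta_{k_2},\\
\n{\bQ_{<j}v_{k_2}}_{L^2L^6}\n{\bQ_{\ge j}\nabla u_{k_1}}_{L^2L^3}&\ls2^{CM}(\alpha_{k_1}d_{k_1})^{1/2}\beta_{k_2}.
\end{align*}
The last line uses interpolation between $L^2L^2$ and $L^2L^6$. Summing gives $\n{\cP\sj_x}_{\ell^1N}\ls\delta^\theta$. With \eqref{j2} and Lemma~\ref{l:G}(a), it follows that
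\begin{equation}\label{ax}
\n{a_x}_{\ell^1S^1}\ls\delta^\theta.
\end{equation}

\subsection{The elliptic part}
Split $a_0=a_0^{hh}+a_0^r$, where $a_0^{hh}$ collects the high-high triples. For the other triples, the $L^2L^\infty$ bounds give
\[
\n{P_{k'}a_0[\sj(u_{k_1},v_{k_2})]}_{L^1L^\infty}\ls2^{-\gamma/2}d_{k_1}\beta_{k_2}.
\]
By \eqref{G5}, $a_0^r$ therefore contributes $O(\delta)$ to the norm of $\pi[a]$.

By \eqref{j2}, $\n{a_0^{hh}}_{\ell^1L^2\dot H^{3/2}}\ls\delta^\theta$. For its time derivative we use the symmetry of $\sj$, which gives
\[
\pt_t\sj_0(u,v)=\dv\sj_x(u,v)+\tfrac12\im\big(u\,\overline{\Box_1v}+v\,\overline{\Box_1u}\big).
\]
The first term is controlled by \eqref{j1}. For a high-high triple, Bernstein's inequality from $L^1$ to $L^2$ gives
\[
\n{P_{k'}(u_{k_1}\overline{\Box_1v_{k_2}})}_{L^2\dot H^{-3/2}}\ls2^{(k'-k_1)/2}\alpha_{k_1}\beta_{k_2},
\]
and the same holds with $u$ and $v$ exchanged. Hence $\n{\nabla_{t,x}a_0^{hh}}_{\ell^1L^2\dot H^{1/2}}\ls1$. With $a'=(a_0^{hh},a_x)$, the bounds \eqref{G4} and \eqref{ax} now give $\n{\pi[a']-\pi^*[a']}_{X\to\bar N}\ls\delta^\theta$.

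\subsection{The low modulation part}
It remains to estimate $\pi^*[a']\psi$, which is the sum of the terms $T$ in \eqref{T}. Each $T$ has frequency $\simeq2^k$. So it suffices to fix $k$, normalize $\n{\psi_k}_X=1$, and bound the sum over $(l,k',k_1,k_2)$ by $C\delta^\theta$ in $\bar N$. Below, $\gamma=\gamma(k',k_1,k_2)$.

We begin with two bounds that use no cancellation. The multipliers $P_{k'}Q_j\Box^{-1}$ and $P_{k'}Q_j\Delta^{-1}$ have kernels of mass $O(2^{-2k'+C|l|})$. Placing the factors $u$ and $v$ in $L^2L^\infty$, and $\pt\psi_k$ in $L^\infty L^2$, gives
\begin{equation}\label{c1}
\n T_{L^1L^2}\ls2^{C(|l|+\gamma)}d_{k_1}\beta_{k_2}.
\end{equation}
Alternatively, place the current in $L^2_{t,x}$ by \eqref{j1}, and place $\pt\bQ_{<j}\psi_k$ in $L^2L^\infty$, where its norm is $O(2^{C(k-j)}2^{3k/2})$. This gives
\begin{equation}\label{c2}
\n T_{L^1L^2}\ls2^{C(|l|+k-k')}2^{-\gamma/6}\alpha_{k_1}\beta_{k_2}.
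\end{equation}

Let $L$ be a large absolute constant. We divide the indices into three regions.

\step{Region I: $l\ge-M$ and $\gamma\le LM$}
By \eqref{c1}, this region contributes $O(2^{CLM}\delta)$.

\step{Region II: high-high triples with $l\ge-M$, $\gamma>LM$ and $k-k'\le M$}
By \eqref{c2}, this region contributes $O(2^{CM-LM/12})$. This is $O(2^{-M})$ once $L$ is large enough.

\step{Region III: all other indices}
Here $l<-M$ or $\Gamma\ge M$. We write $T=T'+\tilde T$ as in Lemma~\ref{l:tri}. By \eqref{T1}, the terms $T'$ contribute $O(2^{-M/4})$.

For fixed $l,k_1,k_2$, the high-high values of $k'$ in this region form a half line $k'\le\kappa$. So \eqref{T2} applies to the terms $\tilde T$. The sum of $2^{-(l+k_*)/2}$ over $l\ge-k_*-C$ is bounded. Use the first alternative in \eqref{T2} for $k_1>M$ and the second for $k_1\le M$, recalling that $k_2=k_1+O(1)$. The terms $\tilde T$ then contribute $O(2^{-M/4}+2^{CM}\delta^{1/2})$.

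\smallskip
Adding the three regions and optimizing in $M$ gives $\n{\pi^*[a']}_{X\to\bar N}\ls\delta^\theta$. This completes the proof of Proposition~\ref{p:tri}.\qed

\end{document}
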